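\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fix}{\textnormal{Fix}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{{\mathcal K}}

\begin{document}

\begin{center}
{\large{\bf Non-existence of average frequencies in Kuramoto lattices}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Kuramoto model with nearest-neighbour coupling, for which it has been an open question whether long-time average frequencies are well defined. They need not be. On every sufficiently large periodic lattice of dimension at least two, there are natural frequencies and an open set of initial phases for which no oscillator has an average frequency. The cause is an attracting heteroclinic cycle with real eigenvalues in an averaged system, and the effect persists as long as two reflection symmetries are kept. For independent Gaussian natural frequencies on $\Z^d$, in any dimension and at any positive coupling strength, almost surely there are initial phases for which some oscillator has no average frequency.
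\end{abstract}

\section{Introduction}
A Kuramoto lattice is an array of phase oscillators, each with its own natural frequency, in which nearest neighbours attract each other through the sine of their phase difference. The model is due to Sakaguchi, Shinomoto and Kuramoto \cite{SSK} and is a standard setting for the competition between synchronization and disorder. Its basic observable is the average frequency $\lim_{t\to\infty}\theta_u(t)/t$ of the oscillator at a site $u$. Frequency clusters, and with them the notion of macroscopic entrainment, are defined through this limit, see Strogatz and Mirollo \cite{SM} and Hong et al.\ \cite{Hong}.

Ottino-L\"offler and Strogatz \cite[Section I.B]{OS} point out that it is not known, in any dimension, whether these limits exist, although in simulations they appear to. On a finite lattice Birkhoff's ergodic theorem gives existence almost everywhere for each invariant probability measure. However, Lebesgue measure is not invariant, so this does not cover randomly chosen initial phases.

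Time averages can diverge on the basin of an attracting heteroclinic cycle, as shown by Gaunersdorfer \cite{G} and Takens \cite{T}. Such cycles are known for phase oscillators with richer coupling. Hansel, Mato and Meunier \cite{HMM} and Kori and Kuramoto \cite{KK} find slow switching between two cluster states, and Karabacak and Ashwin \cite{KA} find heteroclinic ratchets among four oscillators. These examples use phase lags and higher harmonics, while the cycles of Bick \cite{B} also use non-pairwise interactions. None of these ingredients is available in a Kuramoto lattice, where all edges carry the same sine coupling and only the natural frequencies can be chosen.

Detuning does, however, create new effective couplings. Two oscillators interact at second order through a common neighbour of very different frequency. This underlies remote synchronization, see Kumar and Rosenblum \cite{KR} and von der Gracht, Nijholt and Rink \cite{GNR}, and the emergent hypernetworks of Nijholt et al.\ \cite{N}. For chains of Kuramoto oscillators, Topaj and Pikovsky \cite{TP} observe chaotic motion numerically. We are not aware of any earlier proof that an average frequency in a Kuramoto lattice can fail to exist.

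In this paper we show that it can, in two complementary ways. Theorem \ref{main} gives, in every dimension $d\geq2$, an open set of initial phases on which \emph{no} oscillator has an average frequency. Here the natural frequencies range over an open subset of those with two mirror symmetries. Theorem \ref{row} needs no symmetry and holds for all $d\geq1$. It applies to random natural frequencies, including the Gaussian ones of \cite{OS}, but only produces particular initial phases. Thus the limits exist neither for all frequencies and almost all phases, nor for almost all frequencies and all phases. We do not decide the case where both are chosen at random.

Section \ref{prelim} introduces the model and an averaging lemma. Section \ref{open} constructs a heteroclinic cycle and realizes it in the lattice, and Section \ref{random} treats random frequencies. Section \ref{conclusion} lists the remaining questions. The averaging calculation is in Appendix A.

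\section{Preliminaries}\label{prelim}
Let $\Lambda$ be a graph of bounded degree, and write $u\sim v$ for adjacent sites. The Kuramoto model on $\Lambda$ is
\begin{equation}\label{kur}
\dot\theta_u=\omega_u+K\sum_{v\sim u}\sin(\theta_v-\theta_u),\qquad u\in\Lambda,
\end{equation}
with coupling strength $K>0$. Phases lie in $\T=\R/2\pi\Z$ and are lifted continuously to $\R$ along solutions. The site $u$ \emph{has an average frequency} if $\theta_u(t)/t$ converges as $t\to\infty$. Rescaling time and $\omega$, we take $K=1$ in all proofs.

A \emph{$d$-dimensional lattice} is $\Z^d$ or a Cartesian product of $d$ paths or cycles. Paths correspond to free and cycles to periodic boundary conditions. On $\Z^d$ the function $\theta(t)-\theta(0)-\omega t$ solves a globally Lipschitz equation in $\ell^\infty$. Hence solutions exist for all time and depend continuously on any finite set of initial phases.

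Distances on tori are the flat ones. The letter $C$ denotes positive constants that may change from line to line. Derivatives of norms and distances are understood as Dini derivatives.

\subsection{Averaging to second order}
Let $\Lambda$ be finite and fix $\lambda,\varpi,\nu\in\R^\Lambda$. We use natural frequencies of the form
\begin{equation}\label{freq}
\omega=\eps^{-1}\lambda+\varpi+\eps\nu+\eps^2\eta,\qquad |\eta|\leq1,
\end{equation}
with $\eps>0$ small, and require the following.

\paragraph{Assumption 1:} If $u\sim v\sim v'$ and $\lambda_u\neq\lambda_v$, then $\lambda_u+\lambda_{v'}\neq2\lambda_v$.
\medbreak

Define
\begin{align}
F^0_u(\varphi)&=\varpi_u+\sum_{v\sim u,\ \lambda_v=\lambda_u}\sin(\varphi_v-\varphi_u),\nonumber\\
H_u(\varphi)&=\sum_{\substack{u\sim v\sim v'\\ \lambda_{v'}=\lambda_u\neq\lambda_v}}\frac{\cos(\varphi_{v'}-\varphi_u)}{2(\lambda_v-\lambda_u)}
+\sum_{\substack{v\sim u\sim v'\\ \lambda_{v'}=\lambda_v\neq\lambda_u}}\frac{\cos(\varphi_{v'}-\varphi_v)}{2(\lambda_v-\lambda_u)}.\label{H}
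\end{align}
The sums in \eqref{H} run over ordered pairs $(v,v')$. The first allows $v'=u$ and the second allows $v'=v$.

\begin{lemma}\label{avg}
Under Assumption 1 and for small $\eps$, there is a change of variables $\theta=\Phi_\eps(\varphi)=\varphi+O(\eps)$ on $\T^\Lambda$, independent of $\eta$, that transforms \eqref{kur} with $K=1$ into
\begin{equation}\label{nf}
\dot\varphi=\eps^{-1}\lambda+F^0(\varphi)+\eps\big(\nu+H(\varphi)\big)+\eps^2R(\varphi).
\end{equation}
The remainder $R$ is bounded in $C^1$, uniformly in $\eps$ and $\eta$. Every automorphism of $\Lambda$ that fixes $\lambda,\varpi,\nu$ and $\eta$ commutes with $\Phi_\eps$ and $R$.
\end{lemma}

This is a standard normal form argument, carried out in Appendix A.

\section{Divergence on an open set of initial phases}\label{open}
We first study six oscillators $X=(a_1,a_2,b_1,b_2,y_1,y_2)\in\T^6$, which will later be the phases of six synchronized parts of the lattice. With a prime denoting $d/d\tau$, let
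\begin{equation}\label{six}
\begin{aligned}
a_i'&=\mu+\sum_{j=1}^2\big(2\sin(b_j-a_i)-\sin(y_j-a_i)\big),\\
6b_j'&=2\sum_{i=1}^2\sin(b_j-a_i)-51\sin(y_j-b_j),\\
3y_j'&=-\sum_{i=1}^2\sin(y_j-a_i)-51\sin(y_j-b_j).
\end{aligned}
\end{equation}
We abbreviate this to $X'=G(X)$. The system commutes with the exchange $\sigma_1$ of $a_1$ and $a_2$, and with the exchange $\sigma_2$ of $(b_1,y_1)$ and $(b_2,y_2)$. Put $D_k=\dist(X,\sigma_kX)$. The system also commutes with common rotations of all phases, so it induces a flow on the quotient $\mathcal M=\T^6/\T$.

For $\mu=0$ there are two equilibria $\xi_\pm\in\mathcal M$ with $b_1=b_2=y_1=y_2=0$. At $\xi_+$ we have $a_1=a_2=0$, and at $\xi_-$ we have $a_1=a_2=\pi$. Near each of them we use the coordinates
$$
z_0=(\bar b-\bar a,\ \bar y-\bar a)-\textnormal{const},\qquad z_1=a_1-a_2,\qquad z_2=(b_1-b_2,\ y_1-y_2),
$$
where a bar denotes the mean over a pair and $z_0$ vanishes at the equilibrium. By symmetry, the linearization is block diagonal in $z_0,z_1,z_2$.

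\begin{lemma}\label{nodes}
For small $\mu\geq0$ the points $\xi_\pm$ continue to hyperbolic equilibria in $\Fix(\sigma_1)\cap\Fix(\sigma_2)$. Each block has real, distinct eigenvalues, and
\begin{itemize}
\item those of the $z_0$-block are negative;
\item that of the $z_1$-block lies in $(\frac95,\frac{11}5)$ at $\xi_-$ and below $-\frac95$ at $\xi_+$;
\item those of the $z_2$-block are both below $-3$ at $\xi_-$, while at $\xi_+$ one is negative and the other lies in $(1,\frac74)$.
\end{itemize}
At $\xi_\pm$ all six phases rotate with a common speed $\Omega_\pm$, and $\Omega_+<0<\Omega_-$ if $\mu>0$.
\end{lemma}

\begin{proof}
Let $\mu=0$. At $\xi_\pm$ the $z_1$-block is $\mp2$, and the $z_2$- and $z_0$-blocks are
$$
J_\pm=\frac16\begin{pmatrix}51\pm4&-51\\102&-102\mp4\end{pmatrix},\qquad
L_\pm=J_\pm\mp\begin{pmatrix}4&-2\\4&-2\end{pmatrix}.
$$
The matrix $L_\pm$ has trace $-\frac{17}2\mp2$ and determinant $\frac{32}9$, so its eigenvalues are real, distinct and negative. The characteristic polynomial of $J_+$ is $x^2+\frac{17}2x-\frac{157}9$, which is negative at $1$ and positive at $\frac74$. That of $J_-$ is $x^2+\frac{17}2x+\frac{149}9$, which is negative at $-4$ and positive at $-3$. All these properties persist for small $\mu$.

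To first order in $\mu$, the displacement $z_0$ of the equilibrium and its speed $\Omega$ satisfy $J_\pm z_0=\Omega\,(1,1)^T$ and $\mu\pm(4,-2)z_0=\Omega$. Eliminating $z_0$ gives $\mu=\Omega\det L_\pm/\det J_\pm$. Therefore
\[
\Omega_+=-\tfrac{157}{32}\mu+O(\mu^2),\qquad \Omega_-=\tfrac{149}{32}\mu+O(\mu^2).\qedhere
\]
\end{proof}

The lattice will obey \eqref{six} only up to an error. What matters is that this error respects the symmetries, in the following sense.

\begin{definition}
A $C^1$ curve $X(\tau)$ in $\T^6$ is a \emph{$\delta$-pseudo-orbit} if $E=X'-G(X)$ satisfies
$$
|E|\leq\delta\qquad\text{and}\qquad|E-\sigma_kE|\leq\delta D_k\quad(k=1,2).
$$
\end{definition}

Along a pseudo-orbit we have
\begin{equation}\label{odd}
X'-\sigma_kX'=G(X)-G(\sigma_kX)+(E-\sigma_kE).
\end{equation}
So there is a constant $L$ such that, whenever $\delta\leq1$,
\begin{equation}\label{gron}
|D_k'|\leq LD_k.
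\end{equation}

The next lemma will keep trajectories off the stable manifold of $\xi_+$. Let $s_j=2b_j-y_j$ and $q_j=y_j-b_j$, and put $S=\dist(s_1,s_2)$ and $Q=\dist(q_1,q_2)$. Define
$$
\K=\{X:\ |q_1|,|q_2|\leq\tfrac15,\ \ S>0,\ \ Q\leq S/2\}.
$$

\begin{lemma}\label{cone}
If $\delta$ is small enough, a $\delta$-pseudo-orbit that starts in $\K$ remains in $\K$.
\end{lemma}

\begin{proof}
Both pairs $(s_j,q_j)$ satisfy the same equations
\begin{equation}\label{sq}
\begin{aligned}
s'&=\tfrac13\sum_i\big(2\sin(s+q-a_i)+\sin(s+2q-a_i)\big),\\
q'&=-\tfrac{17}2\sin q-\tfrac13\sum_i\big(\sin(s+q-a_i)+\sin(s+2q-a_i)\big),
\end{aligned}
\end{equation}
up to errors that are $O(\delta)$. In $\K$ we have $D_2\leq CS$, so the errors of the two pairs differ by $O(\delta S)$.

Since $\frac{17}2\sin\frac15>\frac43$, the value $|q_j|$ decreases whenever it equals $\frac15$. Subtracting the equations of the two pairs gives, in $\K$,
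$$
S'\geq-2S-\tfrac83Q-C\delta S,\qquad
Q'\leq-\tfrac{17}2\cos(\tfrac15)\,Q+\tfrac43S+2Q+C\delta S.
$$
The first inequality shows that $S$ stays positive. Where $Q=S/2$, the two together give
\[
(Q-S/2)'\leq\big(4-\tfrac{17}4\cos\tfrac15+C\delta\big)S<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{cycle}
For small $\mu\geq0$, both branches of the unstable manifold of $\xi_\pm$ converge to $\xi_\mp$ in $\mathcal M$.
\end{lemma}

\begin{proof}
Let $\mu=0$. The set where $a_1=\pi+x$, $a_2=\pi-x$ and $b_j=y_j=0$ is invariant, and on it $x'=2\sin x$. This gives the two connections from $\xi_-$ to $\xi_+$.

The set where $a_1=a_2=0$ and $(b_2,y_2)=-(b_1,y_1)$ is also invariant, and it contains the unstable manifold of $\xi_+$. We drop the index $1$. By \eqref{sq}, the eigenvector for the unstable eigenvalue $e\in(1,\frac74)$ satisfies $es=2s+\frac83q$, so $|q|<|s|/2$. Hence the branch with $s>0$ starts in $\K$, and it stays there by Lemma \ref{cone}. This means that
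$$
0<s<\pi\qquad\text{and}\qquad 2|q|\leq\min(s,\pi-s).
$$
Consequently $b=s+q\in(0,\pi)$ and $y=s+2q\in[0,\pi]$, so that
$$
s'=\tfrac13(4\sin b+2\sin y)>0.
$$
This derivative is bounded below while $s$ is bounded away from $0$ and $\pi$. Thus $s\to\pi$ and $q\to0$, which is convergence to $\xi_-$. The other branch is the image of this one under $\sigma_2$.

The connections to $\xi_+$ lie in $\Fix(\sigma_2)$, where $\xi_+$ is a sink. Those to $\xi_-$ lie in $\Fix(\sigma_1)$, where $\xi_-$ is a sink. Hence they persist for small $\mu$.
\end{proof}

We now compare contracting and expanding eigenvalues along the cycle, as in Krupa and Melbourne \cite{KM}, and deduce divergence of averages as in \cite{G,T}.

\begin{proposition}\label{historic}
For every small $\mu>0$ there are $\delta>0$ and a non-empty open set $U\subset\T^6$, on which $D_1,D_2>0$, with the following property. If $X(\tau)$, $\tau\geq0$, is a $\delta$-pseudo-orbit with $X(0)\in U$, and $\ell$ is a convex combination of its six lifted phases, then $\ell(\tau)/\tau$ has no limit.
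\end{proposition}

\begin{proof}
\emph{Passage near the nodes.} In each block use a Euclidean norm for which an eigenbasis is orthonormal. Consider the neighbourhoods
$$
N_-=\{|z_1|\leq r,\ |(z_0,z_2)|\leq r\},\qquad N_+=\{|z_2|\leq r,\ |(z_0,z_1)|\leq r\}
$$
of $\xi_-$ and $\xi_+$ in $\mathcal M$. In both, $D_k$ is comparable to $|z_k|$ for $k=1,2$. By \eqref{odd}, $z_k$ follows its linearized equation up to an error $O((r+\delta)|z_k|)$. We choose $r$ small, and then $\delta$ small compared with $r$. Lemma \ref{nodes} gives
\begin{equation}\label{rates}
\begin{aligned}
&\tfrac95|z_1|\leq|z_1|'\leq\tfrac{11}5|z_1|,&&|z_2|'\leq-3|z_2|&&\text{in }N_-,\\
&|z_1|'\leq-\tfrac95|z_1|,&&|z_2|'\leq\tfrac74|z_2|&&\text{in }N_+.
\end{aligned}
\end{equation}
The second norm in the definition of $N_\pm$ involves only stable blocks. Where it equals $r$, its derivative is at most $-cr+C(r^2+\delta)<0$, for some $c>0$. So a pseudo-orbit that starts inside $N_-$ first reaches the boundary at $|z_1|=r$, and one that starts inside $N_+$ first reaches it at $|z_2|=r$. We may also assume that
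\begin{equation}\label{speed}
|\ell'-\Omega_\pm|\leq\tfrac13(\Omega_--\Omega_+)\qquad\text{in }N_\pm.
\end{equation}

A pseudo-orbit that starts in $\K$ with $D_1>0$ cannot remain in either neighbourhood for ever. In $N_-$ this follows from \eqref{gron} and \eqref{rates}. In $N_+$ it follows from Lemma \ref{cone}, because \eqref{sq} gives
$$
S'\geq2S-\tfrac83Q-C(\mu+r+\delta)S\geq S/2\qquad\text{in }\K\cap N_+.
$$

\emph{Passage between the nodes.} Let $Z_\pm$ be the compact set of points of $\partial N_\pm$ whose backward trajectory under \eqref{six} stays in $N_\pm$. For small $r$ it lies in the unstable manifold of $\xi_\pm$. By Lemma \ref{cycle}, compactness and Gronwall's inequality, there are a time $T_0$ and a neighbourhood $V_\pm$ of $Z_\pm$ such that, for small $\delta$, every $\delta$-pseudo-orbit starting in $V_\pm$ enters the interior of $N_\mp$ within time $T_0$.

Moreover, if $T_*$ is large and $\delta$ is small, every $\delta$-pseudo-orbit that reaches $\partial N_\pm$ after staying in $N_\pm$ for time at least $T_*$ does so in $V_\pm$. Otherwise, letting $\delta\to0$ and $T_*\to\infty$, the Arzel\`a--Ascoli theorem would give a point of $Z_\pm$ outside $V_\pm$. We now fix $\delta$.

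\emph{Lengths of the visits.} Suppose that a visit to $N_-$ lasts for time $T\geq T_*$. By \eqref{rates} it ends with $|z_2|\leq re^{-3T}$. By \eqref{gron}, the following visit to $N_+$ starts with $|z_2|\leq Ce^{-3T}$. It therefore lasts for time at least $\frac{12}7T-C$. In the same way, a visit of length $T\geq T_*$ to $N_+$ is followed by one of length at least $\frac9{11}T-C$ to $N_-$. The constants do not depend on $T_*$. Enlarging $T_*$, we may replace these two lower bounds by $\frac32T$ and $\frac45T$.

Let $U$ consist of the points in the interior of $\K$ that project to the interior of $N_-$ and satisfy $0<|z_1|<re^{-11T_*/5}$. This set is open and non-empty. A pseudo-orbit starting in $U$ first stays in $N_-$ for time $T_1\geq T_*$. By induction it then alternates between $N_+$ and $N_-$ for ever, and the finite lengths $T_n$ of its visits satisfy
$$
T_n\geq T_*,\qquad T_{n+1}\geq\tfrac45T_n,\qquad T_{n+2}\geq\tfrac65T_n.
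$$
The $n$-th visit therefore ends no later than $T_1+\dots+T_n+nT_0\leq CT_n$.

Suppose that $\ell(\tau)/\tau\to\rho$. By the last estimate, the mean of $\ell'$ over the $n$-th visit also tends to $\rho$. Then \eqref{speed} places $\rho$ within $\frac13(\Omega_--\Omega_+)$ of both $\Omega_+$ and $\Omega_-$, which is impossible.
\end{proof}

\subsection{Realization in the lattice}
Let $\Lambda=\Lambda_1\times\Lambda_2\times\Lambda'$, where
\begin{itemize}
\item each of $\Lambda_1,\Lambda_2$ is a cycle, or a path with an odd number of sites;
\item $\Lambda_1$ has at least $57$ sites and $\Lambda_2$ has at least $19$;
\item $\Lambda'$ is any finite connected graph, possibly a single point.
\end{itemize}
This includes the periodic lattices $(\Z/n\Z)^d$ for all $d\geq2$ and $n\geq57$. We label the first two factors by integers $i$ and $j$, so that $i\mapsto-i$ and $j\mapsto-j$ are automorphisms. A frequency vector is \emph{symmetric} if it is fixed by both reflections.

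\begin{theorem}\label{main}
For every such $\Lambda$ and every $K>0$, there are a non-empty open subset $\mathcal W$ of the space of symmetric frequency vectors and a non-empty open set $\mathcal U\subset\T^\Lambda$ with the following property. If $\omega\in\mathcal W$ and $\theta(0)\in\mathcal U$, then no site of $\Lambda$ has an average frequency.
\end{theorem}

\begin{proof}
Fix $\mu$, $\delta$ and $U$ as in Proposition \ref{historic}, with $\delta\leq1$.

\emph{The layout.} Suppose first that $\Lambda'$ is a point. Define six \emph{islands} by
$$
A_1=\{27\}\times[-8,8],\qquad B_1=[-25,25]\times\{2,3\},\qquad Y_1=[-25,25]\times\{5\},
$$
with $A_2$ the image of $A_1$ under $i\mapsto-i$, and $B_2,Y_2$ the images of $B_1,Y_1$ under $j\mapsto-j$. They have $17$, $102$ and $51$ sites, respectively, and no two are adjacent. The reflections permute them as $\sigma_1$ and $\sigma_2$ permute the variables in \eqref{six}, so we use the same names for the reflections.

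The remaining sites form the \emph{medium}. It is invariant under both reflections. It is also connected, since it contains the full columns $i=\pm26$ and the full rows $j=\pm9$, and each of its sites is joined to one of these by a straight segment in the medium. We call the islands and the medium \emph{bodies}.

A \emph{junction} is a path of length two that joins different islands. The complete list is as follows. Each $A$-island has two junctions with each $B$-island, in the rows $|j|=2,3$. It has one junction with each $Y$-island, in the row $|j|=5$. Finally, $B_1$ has $51$ junctions with $Y_1$, and so does $B_2$ with $Y_2$.

Define a symmetric phase profile $\vartheta$. It equals $0$ on the medium and on the $B$-islands, and $\pi/2$ on the $Y$-islands. On the $A$-islands,
$$
\vartheta=\pi/2\ \text{ for }|j|\leq3,\qquad\vartheta=\pi/4\ \text{ for }|j|=4,\qquad\vartheta=0\ \text{ for }|j|\geq5.
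$$
In \eqref{freq}, let $\lambda=0$ on the islands and $\lambda=1$ on the medium. Then Assumption 1 holds, and the edges occurring in $F^0$ are exactly those inside the bodies. Let $\varpi_u=-\sum\sin(\vartheta_v-\vartheta_u)$, summed over the neighbours of $u$ in its own body, so that $F^0(\vartheta)=0$. The vector $\eta$ is arbitrary but symmetric, and $\nu$ is chosen below.

For general $\Lambda'$ we take the product of each body with $\Lambda'$ and extend all data as constants along $\Lambda'$. Sizes of islands and numbers of junctions are then multiplied by the same factor $|\Lambda'|$, which cancels in what follows.

\emph{The averaged equations.} Apply Lemma \ref{avg} and write
$$
\varphi_u=(\text{phase of the body containing }u)+\vartheta_u+w_u,
$$
where $w$ is small and sums to zero over each body. Denote the phases of the islands by $X=(a_1,a_2,b_1,b_2,y_1,y_2)$ and that of the medium by $\Theta$. Then $F^0(\varphi)=f(w)$ depends only on $w$, and it sums to zero over each body. Its derivative at $w=0$ is the negative of a graph Laplacian with weights $\cos(\vartheta_v-\vartheta_u)>0$. Since the bodies are connected, there is $c>0$ such that
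\begin{equation}\label{mono}
\langle f(w)-f(\tilde w),\,w-\tilde w\rangle\leq-c|w-\tilde w|^2
\end{equation}
for all $w,\tilde w$ in a small ball, to which we restrict attention.

Let $w=0$ and let $u$ belong to an island. The second sum in \eqref{H} is then constant, and so are the terms of the first sum with $v'$ in the same island. Every junction contributes half the cosine of the phase difference of its ends to both ends. By the choice of $\vartheta$, this cosine equals
$$
\sin(b-a),\qquad-\sin(y-a),\qquad-\sin(y-b)
$$
for junctions of the types $AB$, $AY$ and $BY$, respectively. The islands have sizes $17$, $6\cdot17$ and $3\cdot17$. Hence the mean of $H$ over an island is a constant plus $\frac1{34}$ times the corresponding component of $G$ with $\mu=0$. Mirror images have the same constant. We choose $\nu$ constant on each body, so that it cancels these constants and adds $\mu/34$ on the $A$-islands.

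In the time $\tau=\eps t/34$, equation \eqref{nf} now gives
\begin{equation}\label{slow}
X'=G(X)+E(X,\Theta,w),\qquad w'=\frac{34}{\eps}f(w)+P(X,\Theta,w).
\end{equation}
Here $E$ and $P$ are bounded in $C^1$, and $|E|+|\partial_XE|\leq C(|w|+\eps)$. The constants are independent of $\eps$ and $\eta$. The maps $f$, $E$ and $P$ commute with the reflections, which act by $(X,\Theta,w)\mapsto(\sigma_kX,\Theta,\sigma_kw)$.

\emph{An invariant region.} Put $W_k=|w-\sigma_kw|$. Comparing the values of \eqref{slow} at a point and at its mirror image, and using \eqref{mono}, we find a constant $C_0$ such that
\begin{align}
|E-\sigma_kE|&\leq C_0(|w|+\eps)D_k+C_0W_k,\label{e1}\\
|w|'&\leq-\eps^{-1}c\,|w|+C_0,\label{e2}\\
W_k'&\leq-\eps^{-1}c\,W_k+C_0(D_k+W_k).\label{e3}
\end{align}
Let $C_1=(2C_0+1)/c$, and consider the region
\begin{equation}\label{region}
|w|<C_1\eps,\qquad W_k<C_1\eps D_k\quad(k=1,2).
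\end{equation}
There $|E|\leq C\eps$, and $|E-\sigma_kE|\leq C\eps D_k$ by \eqref{e1}. So, for small $\eps$, the curve $X$ is a $\delta$-pseudo-orbit as long as \eqref{region} holds. In particular \eqref{gron} applies, and $D_k$ stays positive.

At $|w|=C_1\eps$ we have $|w|'<0$ by \eqref{e2}. At $W_k=C_1\eps D_k$, with $C_1\eps\leq1$, inequalities \eqref{e3} and \eqref{gron} give
$$
(W_k-C_1\eps D_k)'\leq(-cC_1+2C_0+LC_1\eps)D_k=(LC_1\eps-1)D_k.
$$
This is negative for small $\eps$. Hence the region \eqref{region} is forward invariant. We fix such an $\eps$.

\emph{Conclusion.} Let $\mathcal W$ be the set of vectors \eqref{freq} with $\eta$ symmetric and $|\eta|<1$. Let $\mathcal U$ be the image under $\Phi_\eps$ of the set of points that satisfy \eqref{region} and $X\in U$. It is open, and it is non-empty because it contains points with $w=0$.

For a solution starting in $\mathcal U$, each $\theta_u$ stays within bounded distance of the phase of its body. By Proposition \ref{historic}, no site of an island has an average frequency. Summing \eqref{kur} over all sites gives
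$$
n_M\Theta+n_I\ell=t\sum_u\omega_u+O(1).
$$
Here $n_M$ and $n_I$ are the numbers of sites in the medium and in the islands, and $\ell$ is the mean of the island phases weighted by size. Proposition \ref{historic} applies to $\ell$ as well. So $\Theta/t$ does not converge, and no site of the medium has an average frequency.
\end{proof}

\begin{remark}
The proof shows that the whole lattice alternates between two regimes, whose durations grow at least geometrically. In one of them the islands drift forwards, and in the other backwards. Extending a periodic lattice periodically to $\Z^d$, we obtain periodic frequencies and phases on $\Z^d$, $d\geq2$, for which no site has an average frequency.
\end{remark}

\section{Divergence for random natural frequencies}\label{random}
Random natural frequencies do not have the symmetries used above. We now describe a local obstruction that needs no symmetry, in which the attracting cycle is replaced by a horseshoe.

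By a \emph{row} we mean seven consecutive sites along a coordinate direction, labelled $0,\dots,6$, such that $0$ and $6$ are not adjacent.

\begin{theorem}\label{row}
For every $d\geq1$ and $K>0$ there are a non-empty open set $\mathcal O\subset\R^7$ and a number $\omega_*$ with the following property. Suppose that a row in a $d$-dimensional lattice has $(\omega_0,\dots,\omega_6)\in\mathcal O$, and that $|\omega_v|>\omega_*$ at all other sites adjacent to it. Then, for every choice of initial phases outside the row, there are initial phases in the row for which $(\theta_0(t)-\theta_2(t))/t$ has no limit.
\end{theorem}

We begin with the system to which an isolated row reduces:
\begin{equation}\label{pend}
x'=2\sin y,\qquad y'=-\sin x-g\sin(\chi-x),\qquad\chi'=\gamma.
\end{equation}
Let $\Pi:\R^2\to\R^2$ be the map that takes $(x,y)$ from $\chi=0$ to $\chi=2\pi$. It preserves area and commutes with translation by $\mathbf e=(2\pi,0)$.

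\begin{lemma}\label{horse}
There are $\gamma>0$, $g\in(0,1)$, an integer $m\geq1$, numbers $0<\rho<h$, and a chart $(\alpha,\beta)$ of $\R^2$ containing the square $|\alpha|,|\beta|\leq h$, with the following property. The rectangle $\mathcal R=[-\rho,\rho]\times[-h,h]$ contains closed rectangles $\mathcal R_0,\mathcal R_1$ of full height such that, for $j=0,1$, the map $\Pi^m-j\mathbf e$
\begin{itemize}
\item takes $\mathcal R_j$ into the open square $|\alpha|,|\beta|<h$;
\item takes one vertical side of $\mathcal R_j$ into $\{\alpha<-\rho\}$ and the other into $\{\alpha>\rho\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $g=0$ the saddles $(-\pi,0)$ and $(\pi,0)$ are joined by a trajectory $(x(\tau),y(\tau))$ on the level set $\cos x+2\cos y=1$. Its Melnikov function is
$$
M(\chi_0)=-\int_\R x'\sin(\chi_0+\gamma\tau-x)\,d\tau=-\textnormal{Im}\,(e^{i\chi_0}I),
$$
where an integration by parts gives
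$$
I=\int_\R x'e^{i(\gamma\tau-x)}\,d\tau=\gamma\int_\R e^{i\gamma\tau}(1+e^{-ix})\,d\tau.
$$
The function $1+e^{-ix(\tau)}$ decays exponentially and has positive real part. So $I\neq0$ for small $\gamma>0$, and we fix such a $\gamma$. Then $M$ has simple zeros. By Melnikov's theorem \cite[Section 4.5]{GH}, for small $g>0$ the map $\Pi$ has a saddle fixed point $p$ near $(-\pi,0)$ whose unstable manifold crosses the stable manifold of $p+\mathbf e$ transversally. We fix such a $g$.

A smooth planar diffeomorphism is $C^1$-linearizable near a hyperbolic saddle, see Hartman \cite{H}. So there are coordinates on a square $|\alpha|,|\beta|\leq h$ around $p$ in which $\Pi(\alpha,\beta)=(\kappa\alpha,\beta/\kappa)$, with $\kappa>1$. For some $k\geq1$, the map $\Pi^k-\mathbf e$ takes a point $(\alpha_0,0)$ of the open square to a point $(0,\beta_0)$ of the open square. By transversality, the image of the $\alpha$-axis crosses the $\beta$-axis there.

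Choose $a>0$ small, and then $b>0$ and $\rho\in(0,h/2)$ small. The map $\Pi^k-\mathbf e$ then takes the box $[\alpha_0-a,\alpha_0+a]\times[-b,b]$ into the open square, and takes its vertical sides to opposite sides of the strip $|\alpha|\leq\rho$. For large $n$, the lemma holds with $m=n+k$ and
\begin{align*}
\mathcal R_0&=[-2\rho\kappa^{-m},\,2\rho\kappa^{-m}]\times[-h,h],\\
\mathcal R_1&=[\kappa^{-n}(\alpha_0-a),\,\kappa^{-n}(\alpha_0+a)]\times[-h,h].\qedhere
\end{align*}
\end{proof}

By compactness there is $\delta>0$ such that both conclusions of Lemma \ref{horse} survive when image points are moved by at most $\delta$ in $\R^2$.

\begin{proof}[Proof of Theorem \ref{row}]
\emph{The isolated row.} Apply Lemma \ref{avg} to the path $0,\dots,6$, with $\varpi=0$, $\eta=0$ and
$$
\lambda=\big(0,\tfrac12,0,\tfrac14,0,\tfrac1{2g},0\big).
$$
The three non-zero entries are positive and distinct. So Assumption 1 holds, $F^0=0$, and the second sum in \eqref{H} is constant at the even sites. Choose $\nu$ to cancel the constant terms of $H$ at these sites and to add $-\gamma$ at site $6$. In the time $\tau=\eps t$, and up to errors $O(\eps)$, we obtain
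\begin{align*}
\varphi_0'&=\cos(\varphi_0-\varphi_2),\\
\varphi_2'&=\cos(\varphi_0-\varphi_2)+2\cos(\varphi_2-\varphi_4),\\
\varphi_4'&=2\cos(\varphi_2-\varphi_4)+g\cos(\varphi_4-\varphi_6),\\
\varphi_6'&=g\cos(\varphi_4-\varphi_6)-\gamma.
\end{align*}
This gives \eqref{pend} for the variables
$$
x=\varphi_0-\varphi_2-\tfrac\pi2,\qquad y=\varphi_2-\varphi_4-\tfrac\pi2,\qquad\chi=\varphi_0-\varphi_2+\varphi_4-\varphi_6.
$$

\emph{The row inside the lattice.} We define $x,y,\chi$ by the same formulas, with $\varphi=\Phi_\eps^{-1}(\theta_0,\dots,\theta_6)$. Put $T=2\pi m/\gamma$, and let $\delta'\in(0,1)$. We claim that $\eps$, $\mathcal O$ and $\omega_*$ can be chosen so that the following holds for every solution on the lattice. On each $\tau$-interval of length $2T$, the functions $(x,y,\chi)$ stay within $\delta'$ of the solution of \eqref{pend} with the same starting value.

For the isolated row this holds with $\delta'/2$ if $\eps$ is small, by Gronwall's inequality. Fix such an $\eps$, and let $\mathcal O$ be a small ball around the resulting frequency vector. Let $u$ be in the row and let $v\sim u$ be outside it. Then $\psi=\theta_v-\theta_u$ satisfies $|\dot\psi-(\omega_v-\omega_u)|\leq4d$, and therefore
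$$
\Big|\int_{t_1}^{t_2}\sin\psi\,dt\Big|\leq\frac{2+4d\,(t_2-t_1)}{|\omega_v-\omega_u|}.
$$
Thus the row obeys the isolated equations plus a forcing term. The integral of this term over any $t$-interval of length at most $2T/\eps$ is arbitrarily small if $\mathcal O$ is small and $\omega_*$ is large. A second application of Gronwall's inequality proves the claim.

\emph{Choosing the initial phases.} Fix the initial phases outside the row. Take a continuous one-parameter family of initial phases in the row for which $\chi=0$ and $(x,y)$ runs along the segment $\beta=0$ of $\mathcal R$. Define $\tau_0=0$ and
$$
\tau_{n+1}=\tau_n+\frac{2\pi m(n+1)-\chi(\tau_n)}{\gamma},\qquad p_n=(x,y)(\tau_n).
$$
These depend continuously on the parameter. The claim shows inductively that $|\chi(\tau_n)-2\pi mn|\leq\delta'$ and $T/2\leq\tau_{n+1}-\tau_n\leq2T$. It also shows that $|p_{n+1}-\Pi^m(p_n)|\leq C\delta'$, where $C$ depends only on \eqref{pend} and $m$. We take $\delta'$ so small that $C\delta'\leq\delta$.

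We now use the crossing argument for topological horseshoes, see Kennedy and Yorke \cite{KY}. Let $j_0,j_1,\ldots\in\{0,1\}$ be arbitrary and put $k_n=j_0+\dots+j_{n-1}$. Suppose that, on a compact parameter interval, $p_n-k_n\mathbf e$ traces a path in $\mathcal R$ joining the vertical sides. This is true for $n=0$. On a subinterval, the path joins the vertical sides of $\mathcal R_{j_n}$ inside $\mathcal R_{j_n}$. There $p_{n+1}-k_{n+1}\mathbf e$ stays in the open square and runs between $\{\alpha<-\rho\}$ and $\{\alpha>\rho\}$. On a further subinterval it therefore joins the vertical sides of $\mathcal R$ inside $\mathcal R$.

These nested intervals have a common point. The corresponding solution satisfies $x(\tau_n)=2\pi k_n+O(1)$. Choose the sequence $(j_n)$ so that $\liminf k_n/n=0$ and $\limsup k_n/n=1$. Then $x(\tau_n)/\tau_n$ has lower limit $0$ and upper limit at least $\pi/T$. Since $x-(\theta_0-\theta_2)$ is bounded, the theorem follows.
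\end{proof}

\begin{corollary}
Let $d\geq1$ and $K>0$, and let the natural frequencies be independent with a common distribution of full support, for instance a Gaussian. On $\Z^d$, almost surely there are initial phases for which some site has no average frequency. On a lattice of side length $n\geq9$, with free or periodic boundary conditions, this holds with probability at least $1-e^{-cn^d}$, where $c>0$ does not depend on $n$.
\end{corollary}

\begin{proof}
A box of size $9\times3\times\dots\times3$ contains a row together with all its neighbours. The hypothesis of Theorem \ref{row} holds in such a box with a fixed positive probability, and disjoint boxes are independent. There are infinitely many disjoint boxes in $\Z^d$, and at least a constant multiple of $n^d$ in the finite lattice.
\end{proof}

\section{Concluding remarks}\label{conclusion}
Average frequencies in Kuramoto lattices are not well defined in general, in any dimension and at any positive coupling strength. In dimensions two and higher the failure can affect every oscillator and an open set of initial phases. A definition of frequency clusters meant to cover all solutions should therefore avoid the limit, for example by requiring $(\theta_u(t)-\theta_v(t))/t\to0$ within a cluster.

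Our results do not contradict the numerical evidence reported in \cite{OS}. Both constructions use a separation of time scales that we have not quantified. The first also requires symmetric frequencies, and the second specially chosen initial phases. It remains open whether the limits exist almost surely when frequencies and initial phases are both random. We also do not know whether Theorem \ref{main} has an analogue for chains, since our layout needs a connected medium that surrounds the islands.

\subsection*{A \hspace{.2cm} Proof of Lemma \ref{avg}}
Call a Fourier mode $e^{ik\cdot\varphi}$ \emph{resonant} if $k\cdot\lambda=0$. For a trigonometric polynomial, let $\langle\cdot\rangle$ denote its resonant part. The operator $\mathcal D=\sum_u\lambda_u\partial_{\varphi_u}$ is invertible on trigonometric polynomials without resonant part. Put
$$
F^1_u(\varphi)=\sum_{v\sim u,\ \lambda_v\neq\lambda_u}\sin(\varphi_v-\varphi_u),\qquad F=F^0+F^1,
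$$
so that \eqref{kur} reads $\dot\theta=\eps^{-1}\lambda+F(\theta)+\eps\nu+\eps^2\eta$. We look for $\Phi_\eps(\varphi)=\varphi+\eps\zeta(\varphi)+\eps^2\tilde\zeta(\varphi)$. Comparing powers of $\eps$ shows that \eqref{nf} holds provided
$$
\mathcal D\zeta=F^1,\qquad H+\mathcal D\tilde\zeta=(dF)\zeta-(d\zeta)F^0.
$$
The first equation is solved by
$$
\zeta_u=-\sum_{v\sim u,\ \lambda_v\neq\lambda_u}\frac{\cos(\varphi_v-\varphi_u)}{\lambda_v-\lambda_u}.
$$
The second can be solved for $\tilde\zeta$ if $H$ is the resonant part of its right-hand side. All modes of $F^0$ are resonant and no mode of $\zeta$ is. So the terms $(dF^0)\zeta$ and $(d\zeta)F^0$ have no resonant part, and we need
$$
H_u=\sum_{v\sim u,\ \lambda_v\neq\lambda_u}\big\langle\cos(\varphi_v-\varphi_u)\,(\zeta_v-\zeta_u)\big\rangle.
$$
The products that occur are, for $v'\sim v$ and $v'\sim u$ respectively,
\begin{align*}
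2\cos(\varphi_v-\varphi_u)\cos(\varphi_{v'}-\varphi_v)&=\cos(\varphi_{v'}-\varphi_u)+\cos(\varphi_u+\varphi_{v'}-2\varphi_v),\\
2\cos(\varphi_v-\varphi_u)\cos(\varphi_{v'}-\varphi_u)&=\cos(\varphi_{v'}-\varphi_v)+\cos(\varphi_v+\varphi_{v'}-2\varphi_u).
\end{align*}
By Assumption 1, the last term in each line is not resonant. The other terms are resonant exactly when $\lambda_{v'}=\lambda_u$ and $\lambda_{v'}=\lambda_v$, respectively. This gives \eqref{H}.

Since $\zeta$ and $\tilde\zeta$ are fixed trigonometric polynomials, $\Phi_\eps$ is a diffeomorphism for small $\eps$, and Taylor's formula bounds $R$ in $C^1$. We take $\tilde\zeta$ without resonant part. Then $\zeta$ and $\tilde\zeta$ are uniquely determined by $\lambda$ and $\varpi$, so they commute with every automorphism that fixes these vectors. The statement about symmetries follows. \qed

\end{document}
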